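\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Na}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Est}{\widehat{\mathsf{E}}}
\newcommand{\est}{\widehat{\mathsf{e}}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}

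\begin{document}
\title{Covariance estimation without norm equivalence:\\ minimax rates under heavy tails and contamination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the covariance of a centered random vector $X$ in operator norm from $n$ independent copies, a fraction $\eta$ of which is adversarially corrupted. We assume only that $\E\|X\|^4<\infty$. With probability $1-\alpha$, the error is at most a universal constant times
\[
\sigma_4^2/\sqrt n+\nu_4^2\sqrt{\log(2(\rho_4\wedge n)/\alpha)/n}+\nu_4^2\sqrt\eta .
\]
Here $\sigma_4^4$ and $\rho_4$ are the norm and the effective rank of $\E[\|X\|^2XX^\top]$, and $\nu_4$ is the largest $L^4$ norm of a one-dimensional marginal. The estimator needs none of these parameters, and every term is minimax optimal, including the logarithm. The result implies the theorems of Oliveira and Rico and of Abdalla and Zhivotovskiy, dispenses with their $L^4$--$L^2$ norm equivalence, and can improve their bounds by a power of the dimension. It also removes the multiplicative logarithm from Minsker's bound, and it extends to moments of any order above two.
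\end{abstract}

\section{Introduction}

Let $X\in\R^d$ be a centered random vector with covariance $\Sigma=\E[XX^\top]$. We ask how well $\Sigma$ can be estimated in operator norm when $X$ has heavy tails and part of the sample has been tampered with.

Oliveira and Rico \cite{OR} and, independently, Abdalla and Zhivotovskiy \cite{AZ} answered this question under a norm equivalence assumption. Let $\kappa_p$ be the least constant such that $\|\ip Xu\|_{L^p}\le\kappa_p\|\ip Xu\|_{L^2}$ for all $u$, and let $r(\Sigma)=\tr(\Sigma)/\|\Sigma\|$. For $p\ge4$, $n$ large enough and a small enough contamination level $\eta$, the estimator of \cite[Theorem 1.3]{OR} has error at most
\begin{equation}\label{eq:OR}
C\kappa_4^2\|\Sigma\|\sqrt{\frac{r(\Sigma)+\log(2/\alpha)}{n}}+C\kappa_p^2\|\Sigma\|\,\eta^{1-\frac2p}
\end{equation}
with probability $1-\alpha$. For bounded $\kappa_4$, the first term is the Gaussian rate. In general, however, \eqref{eq:OR} multiplies the kurtosis of the worst direction by the effective dimension of the whole vector, and the product can be far larger than the error that is achievable.

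This paper removes norm equivalence from the problem. We determine the minimax rate in terms of the usual parameters of matrix concentration: the matrix variance, the weak variance and the intrinsic dimension.

\subsection{The assumption and the parameters}

\begin{assumption}[Contaminated i.i.d.\ sample]\label{assum}
$X_1,\dots,X_n$ are independent copies of a centered vector $X\in\R^d$ with $0<\E\|X\|^q<\infty$, where $q\in(2,4]$. We observe random vectors $Y_1,\dots,Y_n$ such that $Y_i\ne X_i$ for at most $\eta n$ indices $i$.
\end{assumption}

The main case is $q=4$. Define
\[
\nu_p:=\sup_{u\in\Sd}\big(\E|\ip Xu|^p\big)^{\frac1p},\qquad
\sigma_q:=\big\|\E[\|X\|^{q-2}XX^\top]\big\|^{\frac1q},\qquad
\rho_q:=\frac{\E\|X\|^q}{\sigma_q^q}\in[1,d].
\]
Thus $\sigma_4^4=\|\E(XX^\top)^2\|$ is the uncentered matrix variance of $XX^\top$, and $\nu_4^4$ is its uncentered weak variance. H\"older's inequality gives
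\begin{equation}\label{eq:holder}
\nu_q^q\le\sigma_q^q\le\nu_q^2\,(\E\|X\|^q)^{1-\frac2q}.
\end{equation}

\subsection{The main result}

\begin{theorem}[Main result; proof in Section \ref{sec:final}]\label{thm:main}
For every $q\in(2,4]$ there is a constant $C_q$ with the following property. Given $n\in\Na$, $\alpha\in(0,1)$ and $\eta\in[0,1/2)$, there is an estimator $\Est:(\R^d)^n\to\R^{d\times d}_{\ge0}$, depending only on $q,n,\alpha,\eta$, such that under Assumption \ref{assum}, for each $p>2$, with probability at least $1-\alpha$,
\[
\|\Est(Y_1,\dots,Y_n)-\Sigma\|\le C_q\left[\frac{\sigma_q^2}{n^{1-\frac2q}}+\nu_q^2\left(\frac{\log(2(\rho_q\wedge n)/\alpha)}{n}\right)^{1-\frac2q}+\nu_p^2\,\eta^{1-\frac2p}\right].
\]
In particular, for $q=4$ the error is at most a universal constant times
\begin{equation}\label{eq:main4}
\frac{\sigma_4^2}{\sqrt n}+\nu_4^2\sqrt{\frac{\log(2(\rho_4\wedge n)/\alpha)}{n}}+\nu_p^2\,\eta^{1-\frac2p}.
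\end{equation}
\end{theorem}

No condition links $n$, $\eta$ or $\alpha$ to the law of $X$. To see that the theorem contains \eqref{eq:OR}, put $a:=(\E\|X\|^q)^{2/q}/\nu_q^2\ge1$. By \eqref{eq:holder}, $\sigma_q^2\le\nu_q^2a^{1-2/q}$ and $\rho_q\le a^2$, so $\log\rho_q\le2a$. Moreover $\nu_p^2\le\kappa_p^2\|\Sigma\|$, and Minkowski's inequality gives $(\E\|X\|^q)^{2/q}\le\kappa_q^2\tr(\Sigma)$. Therefore
\begin{equation}\label{eq:compare}
\sigma_q^2+\nu_q^2(\log\rho_q)^{1-\frac2q}\le3\nu_q^2\,a^{1-\frac2q}\le3\kappa_q^2\|\Sigma\|\,r(\Sigma)^{1-\frac2q}.
\end{equation}

The next result shows that \eqref{eq:main4}, with $p=4$, is sharp in the whole range of parameters that \eqref{eq:holder} allows.

\begin{theorem}[The minimax rate; proof in Appendix \ref{app:lower}]\label{thm:minimax}
Let $1\le\rho\le d$, $0<\nu\le\sigma\le\nu\rho^{1/4}$, $\alpha\in(0,1/8]$ and $\eta\in[0,1/2)$. Consider all centered laws on $\R^d$ with $\sigma_4\le\sigma$, $\nu_4\le\nu$ and $\E\|X\|^4\le\rho\sigma^4$. Up to universal constant factors, the least error that an estimator can guarantee with probability $1-\alpha$, for all these laws and all $\eta$-contaminations, is
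\[
\min\left\{\nu^2,\ \frac{\sigma^2}{\sqrt n}+\nu^2\sqrt{\frac{\log(2(\rho\wedge n)/\alpha)}{n}}+\nu^2\sqrt\eta\right\}.
\]
\end{theorem}

\subsection{Comparison with recent work on covariance estimation}\label{sub:recent}

Earlier bounds come from two methods. The first is matrix concentration. It requires no norm equivalence, but it multiplies the matrix variance by a logarithm. For $\eta=0$, Minsker \cite{Minsker} obtains an error of order $\sigma_4^2\sqrt{\log(2d/\alpha)/n}$, where $d$ can be replaced by an intrinsic dimension. Mendelson and Zhivotovskiy \cite{MZ} attach the confidence term to the weak variance, while their leading term retains a factor $\sqrt{\log r(\Sigma)}$.

The second method is PAC-Bayesian smoothing, developed by Catoni and Giulini \cite{CG} and used in \cite{AZ,OR}. It produces no logarithm, but it leads to the middle or the last quantity in \eqref{eq:compare}. Its recent extension to tensors by Oliveira, Rico and Thompson \cite{ORT} gives \eqref{eq:OR} again for covariances. That paper also covers $q<4$ under norm equivalence, as does the sketch in \cite[Appendix D]{OR}; unlike ours, those constants do not depend on $q$.

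By \eqref{eq:holder} and \eqref{eq:compare}, the bound \eqref{eq:main4} is never worse than Minsker's or than \eqref{eq:OR}, up to constants. It can beat both methods at once.

\begin{example}
Let $d=bk$ with $k\ge\log d$, and divide the coordinates into $b$ blocks of size $k$. Let $X$ have law $N(0,b\,\Id_k)$ on a uniformly chosen block and vanish elsewhere. Then $\Sigma=\Id$, $\kappa_4^4=\nu_4^4=3b$, $\sigma_4^4=b(k+2)$ and $\rho_4=d$. For fixed $\alpha$ and $\eta=0$, our bound has order $\sqrt{d/n}$. Minsker's is $\sqrt{d\log d/n}$, the middle quantity in \eqref{eq:compare} gives $b^{1/4}\sqrt{d/n}$, and \eqref{eq:OR} gives $\sqrt{bd/n}$. When $k\asymp\log d$, the sample size that guarantees constant accuracy drops from $d^2/\log d$ in \eqref{eq:OR} to $d$.
\end{example}

Like the estimators in \cite{AZ,MZ,OR}, ours is not computationally efficient, and its constants are large. We also treat the mean as known. The proof estimates $\E[XX^\top]$ whatever the mean is, but centering the data by taking differences can increase $\sigma_q$.

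\subsection{Our approach via regular subsamples}

Call a subsample \emph{regular} if no $t$ of its points contribute much to the empirical covariance. Here $t$ has order $\log(2(\rho_q\wedge n)/\alpha)$. For each direction $u$, we estimate $\ip u{\Sigma u}$ by the largest value of $n^{-1}\sum_{i\in S}\ip{Y_i}u^2$ over regular subsamples $S$. The analysis has four steps.
\begin{enumerate}
\item We prove an inequality for sums of rank-one matrices with random signs, in which the logarithm multiplies only the weak variance.
\item We deduce that the estimate is accurate if the sample \emph{splits} into a regular part and a remainder whose regular subsets are all negligible.
\item We construct the splitting. Violations of regularity can be numerous, but they form nearly orthogonal clusters, and each cluster can be repaired by deleting $O(t)$ points.
\item We choose $t$ and the regularity threshold from the data by a penalty.
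\end{enumerate}

\subsection{Further background}

Bounds in which only the weak variance carries a logarithm hold for Gaussian matrices with independent entries \cite{BvH} and fail for general Gaussian series \cite{BBvH}. Step 1 proves such a bound for rank-one positive semidefinite coefficients. It starts from the decomposition into creation and annihilation operators, which Bandeira et al.\ \cite{Fock} use systematically for matrix concentration. The weights in its proof are a regularized form of the radial isotropic position of Barthe \cite{Barthe} and Forster \cite{Forster}.

Norms of small subsamples are central to the work of Adamczak et al.\ \cite{ALPT} and Tikhomirov \cite{Tikh} on the sample covariance. Step 3 borrows the cluster counting of Beck \cite{Beck} and Alon \cite{Alon} from the algorithmic local lemma, as well as the random submatrix estimates of Bourgain and Tzafriri \cite{BT} and Tropp \cite{Tropp08}. The passage from directional estimates to a matrix is the one in \cite{OR}.

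\subsection{Organization}

Section \ref{sec:prelim} collects notation and tools. Section \ref{sec:est} defines the estimator and carries out Step 1. Sections \ref{sec:regular}, \ref{sec:split} and \ref{sec:final} contain Steps 2, 3 and 4. The Appendix proves an auxiliary lemma and the lower bounds.

\section{Some preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\preceq$ for the semidefinite order, $\R^{d\times d}_{\ge0}$ for the positive semidefinite matrices, and $[n]=\{1,\dots,n\}$. The letter $u$ always denotes a unit vector. The exponent $q$ is fixed, and $\beta:=q/2-1\in(0,1]$. Constants $C$ may change from line to line and depend at most on $q$.

Given a finite indexed family of vectors $(v_i)$, a set $S$ of indices and an integer $k\ge0$, put
\[
\Sigma_S:=\sum_{i\in S}v_iv_i^\top,\qquad \Sigma_S(u):=\ip u{\Sigma_Su},\qquad M_k(S):=\max_{I\subset S,\ \#I\le k}\|\Sigma_I\|.
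\]
The quantity $M_k(S)$ is nondecreasing and subadditive both in $k$ and in $S$. The Gram matrix $(\ip{v_i}{v_j})_{i,j\in S}$ has norm $\|\Sigma_S\|$. Independent uniform signs are denoted by $\epsilon_i$.

\subsection{Probabilistic tools}

\paragraph{Contraction \cite[Theorem 4.12]{LT}.} If $T\subset\R^n$ is bounded, $r\ge1$, and the $\varphi_i$ are $1$-Lipschitz with $\varphi_i(0)=0$, then
\[
\Big\|\sup_{y\in T}\Big|\sum_i\epsilon_i\varphi_i(y_i)\Big|\Big\|_{L^r}\le2\,\Big\|\sup_{y\in T}\Big|\sum_i\epsilon_iy_i\Big|\Big\|_{L^r}.
\]

\paragraph{Control by two points \cite[Theorem 3.1.1]{Tal}.} Let $\xi=(\xi_1,\dots,\xi_n)$ have independent coordinates, suppose $\P(\xi\in A)\ge1/2$, and let $k\ge0$ be an integer. With probability at least $1-4\cdot2^{-k}$, there are $y,y'\in A$ such that $\xi_i\in\{y_i,y_i'\}$ for all but at most $k$ indices $i$.

\medskip
We also need a crude form of the estimates in \cite{BT,Tropp08}. For a matrix $H$ indexed by $V$ and a set $T\subset V$, let $H_T$ be the principal submatrix on $T$.

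\begin{lemma}[Proof in Appendix \ref{app:BT}]\label{lem:BT}
Let $t\ge1$ and $\#V\le e^{2t}$. Let $H$ be a symmetric $V\times V$ matrix with zero diagonal and entries of modulus at most $h$. If $T$ contains each element of $V$ independently with probability $\delta$, then $\E\|H_T\|\le C(\sqrt{\delta t}\,\|H\|+th)$, with $C$ universal.
\end{lemma}

\section{The estimator, and a warm-up with random signs}\label{sec:est}

\subsection{Definition of the estimator}\label{sub:def}

Let $m:=\lfloor\eta n\rfloor$ and $\mathbb K:=\{2^j:j\in\mathbb Z\}$. Write $\widehat\Sigma_S$ and $\widehat M_k(S)$ for the quantities $\Sigma_S$ and $M_k(S)$ of the family $(Y_i/\sqrt n)_{i\in[n]}$. For $K\in\mathbb K$, set
\[
\widehat N(K):=m+\sum_{i=1}^n\Big(1\wedge\frac{\|Y_i\|^2}{nK}\Big)^2,\qquad
\widehat k(K):=m+\Big\lceil4\log\frac{17(1+\widehat N(K))}{\alpha}\Big\rceil .
\]
Both are nonincreasing in $K$. A pair $(K,S)$ with $K\in\mathbb K$ and $S\subset[n]$ is \emph{feasible} if $\widehat M_{\widehat k(K)}(S)\le K$. Define
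\[
\est(u):=\sup\big\{\widehat\Sigma_S(u)-C_\star K\ :\ (K,S)\text{ feasible}\big\},
\]
where $C_\star$ depends only on $q$ and is fixed in Section \ref{sec:final}.

The function $A\mapsto\sup_u|\ip u{Au}-\est(u)|$ is convex, continuous and coercive on $\R^{d\times d}_{\ge0}$, and it is Borel in the data. We let $\Est$ be its minimizer of least Hilbert--Schmidt norm, which is a measurable choice. Comparing $\Est$ with $A=\Sigma$ gives
\begin{equation}\label{eq:reduce}
\|\Est-\Sigma\|\le2\sup_u|\est(u)-\ip u{\Sigma u}|.
\end{equation}

\subsection{Rank-one sums with random signs}

\begin{proposition}\label{prop:signs}
Let $v_1,\dots,v_n\in\R^d$ and $t\in\Na$, and let $M>0$ satisfy $M\ge M_t([n])$. Put
\[
s^2:=\Big\|\sum_i\|v_i\|^2v_iv_i^\top\Big\|,\qquad w^2:=\sup_u\sum_i\Big(\ip{v_i}u^2\wedge\frac Mt\Big)^2,
\]
and $\Lambda^2:=\min\{ts^2,\ 4(s^2+2M^2+tw^2)\}$. Then $G:=\sum_i\epsilon_iv_iv_i^\top$ satisfies
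\[
\E\|G\|^{2t}\le(2\Lambda)^{2t-2}\sum_i\|v_i\|^4 .
\]
\end{proposition}

To interpret this, let $s_*^2:=\sup_u\sum_i\ip{v_i}u^4$. We may take $M=\sqrt t\,s_*$, and we have $w\le s_*$ and $\sum_i\|v_i\|^4\le ds^2$. The choice $t=\lceil\log(2d)\rceil$ then gives
\[
\E\|G\|\le C\big(s+s_*\sqrt{\log(2d)}\big),
\]
whereas the noncommutative Khintchine inequality gives $Cs\sqrt{\log(2d)}$.

We may assume that all $v_i$ are nonzero. The proof uses a weighted Cauchy--Schwarz inequality in which the weight of a vector comes from a matrix that does not depend on that vector.

\begin{lemma}[Leave-one-out weights]\label{lem:weights}
There are matrices $Q_I\succeq\Id$, indexed by $I\subset[n]$, such that $\tr(Q_I-\Id)=\#I$ and, for all real $c_i$,
\[
\Big\|\sum_{i\in I}c_iv_i\Big\|^2\le2\sum_{i\in I}c_i^2\,\ip{v_i}{Q_{I\setminus\{i\}}v_i}.
\]
\end{lemma}

\begin{proof}
On positive definite matrices, the function $\log\det Q-\tr Q+\sum_{i\in I}\log\ip{v_i}{Qv_i}$ is strictly concave, and it tends to $-\infty$ at the boundary and at infinity. Let $Q_I$ be its maximizer. The first-order condition is
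\begin{equation}\label{eq:foc}
\sum_{i\in I}\frac{v_iv_i^\top}{\ip{v_i}{Q_Iv_i}}=\Id-Q_I^{-1}.
\end{equation}
The left side is positive semidefinite, so $Q_I\succeq\Id$. Multiplying by $Q_I$ and taking traces gives $\tr(Q_I-\Id)=\#I$. The right side has norm at most $1$, so
\[
\Big\|\sum_{i\in I}c_iv_i\Big\|^2\le\sum_{i\in I}c_i^2\ip{v_i}{Q_Iv_i}.
\]

Now fix $i\in I$. Write $Q=Q_I$, $Q'=Q_{I\setminus\{i\}}$ and $a_j=\ip{v_j}{Qv_j}/\ip{v_j}{Q'v_j}$. It remains to show that $a_i\le2$. Subtracting the two instances of \eqref{eq:foc} and pairing with $Q-Q'$, we get
\[
\tr\big[(Q'^{-1}-Q^{-1})(Q-Q')\big]=1-\frac1{a_i}-\sum_{j\in I\setminus\{i\}}\Big(a_j+\frac1{a_j}-2\Big)\le\frac{a_i-1}{a_i}.
\]
The left side is the sum of $(\lambda-1)^2/\lambda$ over the eigenvalues $\lambda$ of $Q'^{-1/2}QQ'^{-1/2}$, and the largest of these is at least $a_i$. If $a_i>1$, it follows that $(a_i-1)^2\le a_i-1$, that is, $a_i\le2$.
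\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signs}]
Expand $f:\{\pm1\}^n\to\R^d$ as $f=\sum_If_I\prod_{i\in I}\epsilon_i$, so that $\|f\|_{L^2}^2=\sum_I\|f_I\|^2$. Multiplication by $G$ equals $G_++G_+^*$, where
\[
(G_+f)_I:=\sum_{i\in I}\ip{v_i}{f_{I\setminus\{i\}}}\,v_i .
\]
We claim that $\|G_+f\|_{L^2}\le\Lambda\|f\|_{L^2}$ when $f$ has degree less than $t$. Since $G_+$ raises the degree by exactly one, the same bound then holds for $G_+^*$. The proposition follows, because for an orthonormal basis $(e_j)$,
\[
\E\|G\|^{2t}\le\sum_{j=1}^d\|G^te_j\|_{L^2}^2\le(2\Lambda)^{2t-2}\sum_{j=1}^d\|Ge_j\|_{L^2}^2=(2\Lambda)^{2t-2}\sum_i\|v_i\|^4 .
\]

To prove the claim, let $\#I\le t$. The inequality $\|\sum_{I}c_iv_i\|^2\le t\sum_Ic_i^2\|v_i\|^2$ gives $\|G_+f\|_{L^2}^2\le ts^2\|f\|_{L^2}^2$. For the other bound, apply Lemma \ref{lem:weights} to the terms with $\ip{v_i}{Q_{I\setminus\{i\}}v_i}\le M$, setting the other coefficients to zero. Use $\|\Sigma_I\|\le M$ for the remaining terms. This gives
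\[
\Big\|\sum_{i\in I}c_iv_i\Big\|^2\le4\sum_{i\in I}c_i^2\big(M\wedge\ip{v_i}{Q_{I\setminus\{i\}}v_i}\big),
\]
and hence
\begin{equation}\label{eq:create}
\|G_+f\|_{L^2}^2\le4\sum_{\#J<t}\ \sum_{i=1}^n\big(M\wedge\ip{v_i}{Q_Jv_i}\big)\ip{v_i}{f_J}^2 .
\end{equation}

For a unit vector $u$, split $y_i:=\ip{v_i}u^2$ as $y_i'+y_i''$ with $y_i''=y_i\wedge(M/t)$. Fewer than $t$ of the $y_i$ exceed $M/t$, since any $t$ of them sum to at most $M$. Thus $\|y'\|_1\le M$, $\|y''\|_2\le w$ and $\|y''\|_\infty\le M/t$.

Next write $Q_J=\Id+tA$, where $A\succeq0$ and $\tr A\le1$, and put $b_i:=\ip{v_i}{Av_i}$. Averaging the previous decomposition over the eigenvectors of $A$ gives $b=b'+b''$ with $\|b'\|_1\le M$ and $\|b''\|_2\le w$. Therefore
\begin{align*}
\sum_i\big(M\wedge\ip{v_i}{Q_Jv_i}\big)y_i&\le s^2+\sum_i(M\wedge tb_i)\,y_i\\
&\le s^2+M\|y'\|_1+t\|b'\|_1\|y''\|_\infty+t\|b''\|_2\|y''\|_2\le s^2+2M^2+tw^2 .
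\end{align*}
Inserting this into \eqref{eq:create} proves the claim.
\end{proof}

\section{Sums over regular subsamples}\label{sec:regular}

In this section and the next, $x_1,\dots,x_n$ are independent but need not be identically distributed. They are scaled so that the target error is a constant. The notation $\Sigma_S$, $M_t(S)$ refers to these vectors.

\begin{definition}
Let $t\in\Na$. The family $(x_i)$ is \emph{$t$-admissible} if $\|x_i\|\le1$ for all $i$ and
\[
\Big\|\sum_i\E[\|x_i\|^2x_ix_i^\top]\Big\|\le1,\qquad \sup_u\sum_i\E|\ip{x_i}u|^q\le t^{-\beta},\qquad \sum_i\E\|x_i\|^4\le e^t .
\]
For $L\ge1$, a \emph{$(t,L)$-splitting} is a partition $[n]=R\cup D$ such that
\[
M_t(R)\le L\qquad\text{and}\qquad\|\Sigma_S\|\le L(1+M_t(S))\ \text{ for all }S\subset D .
\]
The family is \emph{$(t,L)$-splittable} if, for each fixed $u$, with probability at least $3/4$ it has a $(t,L)$-splitting with $\Sigma_D(u)\le L$.
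\end{definition}

The norm of $\Sigma_D$ may be large. Only the regular subsets of $D$ are required to be small.

A \emph{test function} is a continuous map $\psi:\R^d\times[0,\infty)\to[0,\infty)$ that is $1$-Lipschitz in its second argument and satisfies $\psi(x,0)=0$. In particular $\psi(x,y)\le y$. Write $\psi_u(x):=\psi(x,\ip xu^2)$ and
\[
\mu_\psi(u):=\sum_i\E\psi_u(x_i),\qquad \se_\psi(u):=\max\Big\{\sum_{i\in S}\psi_u(x_i)\ :\ S\subset[n],\ M_t(S)\le4L\Big\}.
\]

\begin{proposition}\label{prop:regular}
Let $(x_i)$ be $t$-admissible and $(t,L)$-splittable. There is a constant $C_L$, depending only on $L$, such that for each test function $\psi$, with probability at least $1-e^{-2t}$,
\[
\sup_u\big(\se_\psi(u)-\mu_\psi(u)\big)\le C_L .
\]
For $\psi(x,y)=y$, the same bound holds for $\sup_u|\se_\psi(u)-\mu_\psi(u)|$.
\end{proposition}

\begin{proof}
We allow $C_L$ to change from line to line. The main task is to bound
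\[
\Theta:=\sup_\psi\Big\|\sup_u|\se_\psi(u)-\E\se_\psi(u)|\Big\|_{L^{2t}},
\]
which is finite because $0\le\se_\psi\le n$.

\medskip\noindent\emph{Step 1: a splitting with good tails.} Among the sets $R$ with $M_t(R)\le2L$, choose one that minimizes
\[
\lambda:=\max_{S\subset[n]\setminus R}\frac{\|\Sigma_S\|}{1+M_t(S)},
\]
breaking ties by a fixed rule. Apply control by two points, with $k=jt$, to the set of families that have a $(t,L)$-splitting. Splittings restrict to subfamilies, and a set $S$ of at most $jt$ exceptional indices has $\|\Sigma_S\|\le jM_t(S)$. Hence $\P(\lambda>2L+j)\le4\cdot2^{-jt}$ for all integers $j\ge0$. It follows that $\|\lambda\|_{L^{2t}}\le C_L$.

\medskip\noindent\emph{Step 2: symmetrization.} Let $z^+$ and $z^-$ be independent copies of the family, with corresponding $R^\pm$ and $\lambda^\pm$. Take independent signs and realize $x_i=z_i^{\epsilon_i}$ and $x_i'=z_i^{-\epsilon_i}$. These are again two independent copies of the family.

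For the vectors $x_i$, the set $R:=\{i:i\in R^{\epsilon_i}\}$ satisfies $M_t(R)\le4L$. Also, if $M_t(S)\le4L$, then $\|\Sigma_{S\setminus R}\|\le(1+4L)(\lambda^++\lambda^-)$. Therefore
\[
0\le\se_\psi(u)-\sum_{i\in R}\psi_u(x_i)\le(1+4L)(\lambda^++\lambda^-).
\]
The same holds for $x'$ with $R':=\{i:i\in R^{-\epsilon_i}\}$, and
\[
\sum_{i\in R}\psi_u(x_i)-\sum_{i\in R'}\psi_u(x_i')=\sum_{i\in R^+}\epsilon_i\psi_u(z_i^+)-\sum_{i\in R^-}\epsilon_i\psi_u(z_i^-).
\]
Jensen's inequality with respect to $x'$, followed by contraction conditionally on $z^\pm$, gives
\begin{equation}\label{eq:theta}
\Theta\le C_L+4\big(\E\|G\|^{2t}\big)^{\frac1{2t}},\qquad G:=\sum_{i\in R^+}\epsilon_iz_i^+(z_i^+)^\top .
\end{equation}

\medskip\noindent\emph{Step 3: self-bounding.} Apply Proposition \ref{prop:signs} to $(z_i^+)_{i\in R^+}$ with $M=2L$. Its parameters are controlled by the test functions
\[
\psi^1(x,y)=(\|x\|^2\wedge1)\,y,\qquad\psi^2(x,y)=\frac t{4L}\Big(y\wedge\frac{2L}t\Big)^2\le t^\beta y^{1+\beta}.
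\]
Indeed, $s^2\le\sup_u\se_{\psi^1}(u)$ and $tw^2\le4L\sup_u\se_{\psi^2}(u)$, where the right sides are computed from $z^+$. Admissibility gives $\E\se_{\psi^j}(u)\le\mu_{\psi^j}(u)\le1$ for $j=1,2$. Thus $\|\Lambda^2\|_{L^{2t}}\le C_L(1+\Theta)$.

The variable $N:=\sum_i\|z_i^+\|^4$ satisfies $\E N^2\le(\E N)^2+\E N\le2e^{2t}$. By Cauchy--Schwarz,
\[
\E\|G\|^{2t}\le\E\big[N(2\Lambda)^{2t-2}\big]\le\sqrt2\,e^t\big(C_L(1+\Theta)\big)^{t-1}.
\]
Now \eqref{eq:theta} gives $\Theta\le C_L\sqrt{1+\Theta}$, so $\Theta\le C_L$.

\medskip\noindent\emph{Step 4: conclusion.} By Markov's inequality, $\sup_u|\se_\psi(u)-\E\se_\psi(u)|\le e\Theta$ with probability at least $1-e^{-2t}$. Since $\E\se_\psi\le\mu_\psi$, the first assertion follows.

Finally, take $\psi(x,y)=y$ and fix $u$. The variable $\Sigma_{[n]}(u)$ has mean $\mu_\psi(u)$ and variance at most $1$. By Chebyshev's inequality and splittability, with probability at least $1/2$ there is a $(t,L)$-splitting with $\Sigma_R(u)\ge\mu_\psi(u)-2-L$. On this event $\se_\psi(u)\ge\mu_\psi(u)-2-L$. Also $\se_\psi(u)\le\E\se_\psi(u)+3\Theta$ with probability at least $2/3$. The two events intersect, so $\E\se_\psi(u)\ge\mu_\psi(u)-C_L$. This proves the second assertion.
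\end{proof}

\section{Splitting the sample}\label{sec:split}

We now show that the second hypothesis of Proposition \ref{prop:regular} follows from the first.

\begin{lemma}[Splitting Lemma; proof in \S\ref{sub:proofsplit}]\label{lem:split}
There is a constant $L$, depending only on $q$, such that for every $t\in\Na$, every $t$-admissible family is $(t,L)$-splittable.
\end{lemma}

\subsection{Rare obstructions form small clusters}

Consider a finite set $V$ of \emph{sites}, each carrying a vector $v_a$ with $\|v_a\|\le1$. The sites are partitioned into \emph{groups}. A random set $\cX\subset V$ contains at most one site from each group, and the choices in different groups are independent.

Fix a family of nonempty subsets of $V$, called \emph{obstructions}. A set is \emph{free} if it contains no obstruction. Let $B(a)$ consist of $a$ and all sites that share an obstruction with $a$. Let $E_a$ be the event that $a$ lies in an obstruction contained in $\cX$.

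\begin{lemma}[Cluster Lemma]\label{lem:cluster}
There is a universal $t_0$ with the following property. Let $t_0\le t\le\Delta$ be integers. Suppose that $\#V\le e^{2t}$ and $\|\Sigma_V\|\le\Delta$, that all groups and all sets $B(a)$ have at most $\Delta$ elements, and that $\P(E_a)\le\Delta^{-200}$ for all $a$. Then, for each $u$, with probability at least $0.9$ the set $\cX$ can be partitioned into three free sets and a set $D$ such that
\[
\Sigma_D(u)\le1\qquad\text{and}\qquad\|\Sigma_S\|\le1+800M_t(S)\ \text{ for all }S\subset D .
\]
\end{lemma}

\begin{proof}
Let $\cB:=\{a:E_a\text{ holds}\}\subset\cX$. The set $\cX\setminus\cB$ is free. Also $\E\Sigma_\cB(u)\le\Delta^{-199}$, so $\Sigma_\cB(u)\le1$ except with probability $\Delta^{-199}$.

Define a graph $\Gamma_1$ on $V$ by joining distinct sites $a,b$ when some group meets both $B(a)$ and $B(b)$. Throughout the proof, the neighborhood of a site includes the site itself. The relation $b\in B(a)$ is symmetric, so neighborhoods in $\Gamma_1$ have size at most $\Delta^3$. The event $E_a$ depends only on the groups meeting $B(a)$. Hence disjoint sets of sites with no edges between them index mutually independent families of events.

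\medskip\noindent\emph{Step 1: small inner products.} Put $h:=\Delta^{-14}$. Let $H$ be the Gram matrix of $V$ with the diagonal and all entries of modulus greater than $h$ replaced by zero. For each $a$ we have $\sum_b\ip{v_a}{v_b}^2\le\Delta$. Thus each row has at most $\Delta^{29}$ entries of modulus greater than $h$, and their moduli sum to at most $\Delta^{15}$. It follows that $\|H\|\le\Delta+1+\Delta^{15}\le3\Delta^{15}$.

Color $V$ greedily with at most $\Delta^6$ colors, so that distinct sites within $\Gamma_1$-distance two have different colors. On the union of any two color classes, the components of $\Gamma_1$ have one or two sites. They meet $\cB$ independently, each with probability at most $\delta^2$, where $\delta:=\sqrt2\,\Delta^{-100}$. The part of $\cB$ in these two classes can therefore be coupled to lie inside a set that contains each site independently with probability $\delta$.

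The norm of a submatrix is at most that of the matrix. Summing over the at most $\Delta^{12}$ blocks of $H_\cB$ and applying Lemma \ref{lem:BT}, we obtain
\[
\E\|H_\cB\|\le C\Delta^{12}\big(\Delta^{-50}\Delta^{1/2}\Delta^{15}+\Delta^{-13}\big)\le C/\Delta .
\]
So $\|H_\cB\|\le1/2$ except with probability $C/\Delta$.

\medskip\noindent\emph{Step 2: counting clusters.} Let $\Gamma_2$ be $\Gamma_1$ together with all edges $ab$ for which $|\ip{v_a}{v_b}|>h$. Its neighborhoods have size at most $\Delta^{30}$. A \emph{cluster} is a component of the subgraph that $\Gamma_2$ induces on $\cB$. A \emph{skeleton} is a nonempty independent set of $\Gamma_2$ that becomes connected when sites within $\Gamma_2$-distance three are joined. A maximal independent subset of a cluster is a skeleton, and its neighborhood contains the cluster.

Walking around a spanning tree shows that there are at most $e^{2t}\Delta^{180j}$ skeletons of size $j$. Each lies in $\cB$ with probability at most $\Delta^{-200j}$. Let $j_0:=\lceil3t/\log\Delta\rceil$. Every larger skeleton contains one of size $j_0$. So, except with probability $e^{-t}$, all skeletons in $\cB$ have size less than $j_0$.

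\medskip\noindent\emph{Step 3: repairing each cluster.} There are at most $2e^{542t}$ skeletons of size less than $j_0$. The neighborhood $U$ of such a skeleton has at most $3t\Delta^{30}\le\Delta^{32}$ sites, so $\cX\cap U$ is free with probability at least $1/2$. Apply control by two points to the choices in the groups. Except with probability $4\cdot2^{-800t}\le4e^{-554t}$, the set $\cX\cap U$ is a union of two free sets and at most $800t$ further sites. By a union bound, this holds for all these $U$ at once, except with probability $8e^{-12t}$.

For large $t_0$, all the events above hold together with probability at least $0.9$. Partition each cluster into two free sets and a remainder of size at most $800t$. An obstruction contained in $\cX$ is a clique of $\Gamma_1$ inside $\cB$, so it lies in a single cluster. Hence the union over clusters of the first free sets is free, and so is the union of the second ones. With $\cX\setminus\cB$, these are the three free sets. Let $D\subset\cB$ be the union of the remainders.

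For $S\subset D$, divide the Gram matrix of $S$ into blocks according to the clusters. Its block-diagonal part has norm at most $800M_t(S)$. The rest equals $H_S$ minus the block-diagonal part of $H_S$, and has norm at most $2\|H_\cB\|\le1$.
\end{proof}

\subsection{Proof of the Splitting Lemma}\label{sub:proofsplit}

We use the Cluster Lemma with two families of obstructions. The first gives regularity only for sets whose size is a small power of $t$. Through Proposition \ref{prop:regular}, this is enough to show that local violations of full regularity are rare. Those violations form the second family.

\begin{proof}[Proof of Lemma \ref{lem:split}]
The choice $R=[n]$ gives $M_t(R)\le t$, so we may assume that $t$ exceeds a large constant depending on $q$. Indices with $\|x_i\|^2<1/t$ can be put in $R$, which increases $M_t(R)$ by at most $1$. We therefore replace such vectors by zero. This preserves admissibility.

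\medskip\noindent\emph{Step 1: reduction to finitely many sites.} For each $i$, draw $t^3$ independent copies $x_{ij}$ of $x_i$, and then select one of them uniformly. The selected family has the original law. Let $V:=\{(i,j):x_{ij}\ne0\}$ and $v_{(i,j)}:=x_{ij}$. Group the sites by the value of $i$, and let $\cX$ be the set of selected sites.

Put $s^2:=\|\sum_V\|v_a\|^2v_av_a^\top\|$, $N:=\sum_V\|v_a\|^4$ and $G:=\sum_V\epsilon_av_av_a^\top$. We have $\E N\le t^3e^t\le e^{4t}$. The bound $\Lambda^2\le ts^2$ in Proposition \ref{prop:signs} and Cauchy--Schwarz give
\[
\E\|G\|\le2\,\E\big[N^{\frac1{2t}}\sqrt{t(1+s^2)}\big]\le C\sqrt{t(1+\E s^2)} .
\]
Symmetrization and contraction give $\E s^2\le t^3+4\E\|G\|$. Hence $\E s^2\le Ct^3$ and $\E\|G\|\le Ct^2$. The function $y^{1+\beta}$ is $2$-Lipschitz on $[0,1]$, so in the same way
\[
\E\sup_u\sum_{a\in V}|\ip{v_a}u|^q\le t^{3-\beta}+8\E\|G\|\le Ct^{3-\beta}.
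\]
Also $\#V\le t^2N$ and $\|\Sigma_V\|\le ts^2$.

Multiply all vectors by a small universal constant; this only affects the value of $L$. By Markov's inequality, with probability at least $0.99$ we then have
\[
\#V\le e^{2t},\qquad\|\Sigma_V\|\le t^4,
\]
and the selected family is $t$-admissible conditionally on $(x_{ij})$. Fix such an outcome. It suffices to find the splitting with conditional probability at least $0.8$. All probabilities below are conditional.

\medskip\noindent\emph{Step 2: stars.} Put $\gamma:=\beta/8$, $\tau:=\lfloor t^\gamma\rfloor$ and $\ell:=\lceil3000/\beta\rceil$. Call distinct sites $a,b$ \emph{close} if $|\ip{v_a}{v_b}|\ge t^{-\gamma}$. Admissibility gives
\[
\sum_{b\text{ close to }a}\P(b\in\cX)\le t^{\gamma q-\beta}\le t^{-\beta/2}.
\]
In particular, at most $t^3$ sites are close to $a$.

A \emph{star} consists of a site and $\ell$ sites close to it. With stars as the obstructions,
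\[
\#B(a)\le(1+t^3)^2\le t^7,\qquad\P(E_a)\le(1+t^3)\,t^{-\beta\ell/2}\le t^{-1400}.
\]
So the Cluster Lemma applies to stars with $\Delta=t^7$. Bounding the norm of a Gram matrix by its largest absolute row sum, we also get
\begin{equation}\label{eq:starfree}
M_\tau(S)\le\ell+1\qquad\text{for every star-free set }S .
\end{equation}

\medskip\noindent\emph{Step 3: a local estimate.} We claim that there is $L_1$, depending only on $q$, such that every $U\subset V$ with $\#U\le e^\tau$ satisfies
\begin{equation}\label{eq:local}
\P\big(\text{some star-free }S\subset\cX\cap U\text{ has }M_t(S)>L_1\big)\le e^{-2\tau}.
\end{equation}
Replace by zero the selected vectors whose sites are outside $U$. The resulting family is $\tau$-admissible, because $\tau\le t$ and $\#U\le e^\tau$. Apply the Cluster Lemma to the stars in $U$, with $(U,\tau)$ in place of $(V,t)$ and with $\Delta=t^7$. By \eqref{eq:starfree}, the family is $(\tau,L_0)$-splittable with $L_0:=3(\ell+1)\ge800$.

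Now use Proposition \ref{prop:regular} with parameters $(\tau,L_0)$ and $\psi(x,y)=(y-1/t)_+$. Since $\psi\le t^\beta y^{1+\beta}$, we have $\mu_\psi\le1$ by $t$-admissibility. By \eqref{eq:starfree}, every star-free $S\subset\cX\cap U$ is allowed in the maximum defining $\se_\psi$. With probability at least $1-e^{-2\tau}$, all these sets therefore satisfy
\[
M_t(S)\le1+\sup_u\se_\psi(u)\le2+C_{L_0}=:L_1 .
\]

\medskip\noindent\emph{Step 4: local violations.} Call distinct sites \emph{linked} if $|\ip{v_a}{v_b}|\ge1/t$. A site is linked to at most $t^2\|\Sigma_V\|\le t^6$ others. Let $r:=\lceil\log_2t\rceil$. In the graph of links, a ball of radius $2r$ has at most $\Delta':=t^{14r}$ sites. For large $t$ we have $(\Delta')^{200}\le e^\tau$.

A \emph{violation} is a star-free set $W$ that lies in a ball of radius $r$ and has $M_t(W)>L_1$. With violations as the obstructions, $\#B(a)\le\Delta'$. Inequality \eqref{eq:local} with $U=B(a)$ gives $\P(E_a)\le(\Delta')^{-200}$. So the Cluster Lemma also applies to violations, with parameters $t$ and $\Delta'$.

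Suppose that $S$ contains no star and no violation. We show that $M_t(S)\le2L_1+3$. Take $I\subset S$ with $\#I\le t$. Let $A$ be its Gram matrix with the off-diagonal entries of unlinked pairs replaced by zero. This changes the Gram matrix, and each principal submatrix, by at most $1$ in norm.

For $a\in I$, the vector $A^re_a$ involves only the principal submatrix of $A$ on the sites of $I$ within distance $r$ of $a$. These sites do not form a violation, so that submatrix has norm at most $L_1+1$. Hence
\[
\|A\|^{2r}\le\sum_{a\in I}\|A^re_a\|^2\le t\,(L_1+1)^{2r}.
\]
Since $t\le2^r$, we get $\|\Sigma_I\|\le\|A\|+1\le2L_1+3$.

\medskip\noindent\emph{Step 5: conclusion.} With probability at least $0.8$, the conclusions of the Cluster Lemma hold both for stars and for violations. Let $D$ be the union of the two exceptional sets. Then $\Sigma_D(u)\le2$, and $\|\Sigma_S\|\le2+1600M_t(S)$ for all $S\subset D$. The set $\cX\setminus D$ is a union of nine sets that contain no star and no violation. Thus $M_t(\cX\setminus D)\le9(2L_1+3)$, and we have the required splitting.
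\end{proof}

\section{Assembling the proof}\label{sec:final}

Let $L$ be the constant of the Splitting Lemma and $C_L$ that of Proposition \ref{prop:regular}. We set $C_1:=C_L\vee4$ and take $C_\star:=C_1+1$ in the definition of the estimator.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $K\in\mathbb K$, define
\[
N_X(K):=\sum_{i=1}^n\Big(1\wedge\frac{\|X_i\|^2}{nK}\Big)^2,\qquad N(K):=\E N_X(K),\qquad t(K):=\Big\lceil2\log\frac{4(2+N(K))}\alpha\Big\rceil .
\]
Note that $N_X\le\widehat N\le N_X+2m$. Put $t_*:=\lceil2\log(4(2+(\rho_q\wedge n))/\alpha)\rceil$, and let $K_*$ be the least element of $\mathbb K$ with
\[
K_*\ge\max\big\{\sigma_q^2\,n^{-(1-2/q)},\ \nu_q^2\,(t_*/n)^{1-2/q}\big\}.
\]
Write $\omega:=\nu_p^2\eta^{1-2/p}$, with $\omega=0$ if $\eta=0$. We may assume that $\omega<\infty$. By \eqref{eq:reduce}, it suffices to prove that $\sup_u|\est(u)-\ip u{\Sigma u}|\le C(K_*+\omega)$ with probability at least $1-\alpha$.

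\medskip\noindent\emph{Step 1: truncation.} For $K\ge K_*$ we have $(nK)^{q/2}\ge n(\sigma_q^q\vee\nu_q^qt_*^\beta)$. Hence $N(K)\le\rho_q\wedge n$ and $t(K)\le t_*$. The same inequality shows that the vectors
\[
x_i^K:=\frac{X_i}{\sqrt{nK}}\,\mathbf 1_{\{\|X_i\|^2\le nK\}}
\]
are $t$-admissible for every integer $t\in[t(K),t_*]$. With $A_K:=\sum_i\E[x_i^K(x_i^K)^\top]$, it also gives
\begin{equation}\label{eq:bias}
0\preceq\Sigma-KA_K\preceq\frac{\sigma_q^q}{(nK)^{q/2-1}}\,\Id\preceq K\,\Id .
\end{equation}

\medskip\noindent\emph{Step 2: the size of $\widehat k$.} We claim that, except with probability $\alpha/4$,
\begin{equation}\label{eq:khat}
m+t(K)\le\widehat k(K)\le C(m+t_*)\qquad\text{for all }K\ge K_* .
\end{equation}
Markov's inequality gives $N_X(K_*)\le8(\rho_q\wedge n)/\alpha$ except with probability $\alpha/8$. This implies the upper bound.

For the lower bound, let $K_j$ be the largest $K\in\mathbb K$ with $N(K)\ge2^{j+6}/\alpha$, for each $j\ge0$ for which there is one. Chebyshev's inequality gives $\P(N_X(K)<N(K)/2)\le4/N(K)$. Thus $N_X(K_j)\ge2^{j+5}/\alpha$ for all these $j$, except with probability $\alpha/8$. By monotonicity, $N(K)\le64/\alpha+4N_X(K)$ for every $K$. Consequently $4(2+N(K))/\alpha\le(17(1+\widehat N(K))/\alpha)^2$, which is the lower bound.

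\medskip\noindent\emph{Step 3: the upper bound on $\est$.} For $K\ge K_*$, let $F_K$ be the event that, for the family $(x_i^K)$, there are $S$ and $u$ with
\[
M_{t(K)}(S)\le1\qquad\text{and}\qquad\Sigma_S(u)>\ip u{A_Ku}+C_1 .
\]
The Splitting Lemma and Proposition \ref{prop:regular} give $\P(F_K)\le e^{-2t(K)}$.

To sum over $K$ we need a second estimate. Put $N'(K):=\sum_i\E\|x_i^K\|^4\le\frac43(N(K)-N(2K))$. Consider the partial sums of the centered matrices $x_i^K(x_i^K)^\top-\E[x_i^K(x_i^K)^\top]$ in the Hilbert--Schmidt norm. Their increments have norm at most $2$ and total variance at most $N'(K)$. On $F_K$, the full sum has norm greater than $4$. So some partial sum has norm greater than $1$, and the increments after the first such time add up to a matrix of norm greater than $1$. The maximal inequality and independence give $\P(F_K)\le N'(K)^2$.

Taking the geometric mean of the two estimates,
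\[
\sum_{K\ge K_*}\P(F_K)\le\sum_{K\ge K_*}N'(K)e^{-t(K)}\le\frac\alpha{12}\sum_{K\ge K_*}\frac{N(K)-N(2K)}{(2+N(K))^2}\le\frac\alpha{12}\int_0^\infty\frac{dy}{(2+y)^2}=\frac\alpha{24}.
\]

Assume that \eqref{eq:khat} holds and that no $F_K$ occurs. Let $(K,S)$ be feasible with $K\ge K_*$. Since $\widehat k(K)\ge m$, the corrupted indices in $S$ contribute at most $K$ to $\widehat\Sigma_S(u)$. Each uncorrupted $i\in S$ has $\|X_i\|^2\le nK$, so $Y_i/\sqrt n=\sqrt K\,x_i^K$. These indices form a set with $M_{t(K)}\le1$ for the family $(x_i^K)$. By \eqref{eq:bias},
\[
\widehat\Sigma_S(u)\le\ip u{\Sigma u}+C_\star K .
\]
If $(K,S)$ is feasible with $K<K_*$, then $(K_*,S)$ is feasible as well, because $\widehat k$ is nonincreasing. The two cases together give
\[
\est(u)\le\ip u{\Sigma u}+C_\star K_*\qquad\text{for all }u .
\]

\medskip\noindent\emph{Step 4: the lower bound on $\est$.} We now work with the family $(x_i^{K_*})$ and $t=t_*$. First suppose $m\ge1$. Put $B:=\nu_p^2\eta^{-2/p}$ and $b:=B/(nK_*)$, and apply Proposition \ref{prop:regular} to $\psi(x,y)=(y-b)_+$. We have
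\[
K_*\mu_\psi(u)\le\E(\ip Xu^2-B)_+\le\nu_p^pB^{1-p/2}=\omega,\qquad K_*mb\le\eta B=\omega .
\]
Every $S$ with $M_{t_*}(S)\le4L$ satisfies $M_m(S)\le mb+\sup_u\se_\psi(u)$. So, except with probability $e^{-2t_*}$,
\begin{equation}\label{eq:topm}
K_*M_m(S)\le2\omega+C_LK_*\qquad\text{whenever }M_{t_*}(S)\le4L .
\end{equation}
For $m=0$ this inequality is trivial.

Next apply Proposition \ref{prop:regular} to $\psi(x,y)=y$ and use \eqref{eq:bias}. Except with probability $e^{-2t_*}$, for every $u$ there is a set $S$ with
\[
M_{t_*}(S)\le4L\qquad\text{and}\qquad K_*\Sigma_S(u)\ge\ip u{\Sigma u}-(1+C_L)K_* .
\]
Remove from $S$ the corrupted indices and those with $x_i^{K_*}=0$, and call the result $S'$. On $S'$ we have $Y_i/\sqrt n=\sqrt{K_*}\,x_i^{K_*}$. By \eqref{eq:topm},
\[
\widehat\Sigma_{S'}(u)\ge\ip u{\Sigma u}-C(K_*+\omega).
\]
By \eqref{eq:khat}, subadditivity and \eqref{eq:topm}, every $K\ge K_*$ satisfies
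\[
\widehat M_{\widehat k(K)}(S')\le CK_*\big(M_m(S)+M_{t_*}(S)\big)\le C(K_*+\omega).
\]
So $(K,S')$ is feasible for some $K\le C(K_*+\omega)$, and $\est(u)\ge\ip u{\Sigma u}-C(K_*+\omega)$.

The exceptional events have total probability at most $\alpha/4+\alpha/24+2e^{-2t_*}\le\alpha$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:BT}}\label{app:BT}

We use the matrix Chernoff inequality \cite[Theorem 5.1.1]{Tropp15}. It states that independent $N\times N$ matrices with $0\preceq A_i\preceq b\,\Id$ satisfy $\E\|\sum_iA_i\|\le2\|\sum_i\E A_i\|+b\log N$.

Partition $V=V_1\cup V_2$ uniformly at random and put $T_j:=T\cap V_j$. Since $H$ has zero diagonal, $H_T$ is four times the average over partitions of its $T_1\times T_2$ block, padded with zeros. It therefore suffices to bound this block for a fixed partition, for which $T_1$ and $T_2$ are independent.

Condition on $T_2$ and apply the Chernoff inequality to the outer products of the rows. This gives
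\[
\E\|H_{T_1\times T_2}\|^2\le2\delta\|H\|^2+2t\,\E\max_a\sum_{b\in T_2}H_{ab}^2 .
\]
The same inequality for diagonal matrices bounds the last expectation by $2\delta\|H\|^2+2th^2$. Taking square roots finishes the proof.\qed

\section{Proof of Theorem \ref{thm:minimax}}\label{app:lower}

The proof of Theorem \ref{thm:main} with $p=q=4$ uses its parameters only through the upper bounds $\sigma_4\le\sigma$, $\nu_4\le\nu$ and $\E\|X\|^4\le\rho\sigma^4$. The zero estimator has error $\|\Sigma\|\le\nu^2$. Together these give the upper bound.

For the lower bound, scale so that $\nu=1$. It suffices to obtain each term, capped at $1$, separately. We use Fano's inequality in the following standard form. Suppose that $N\ge8$ laws $P_j$ have covariances at mutual distance at least $2\varepsilon$, and that $n\,\mathrm{KL}(P_j\,|\,P_0)\le\frac18\log N$ for some law $P_0$. Then every estimator has error at least $\varepsilon$ with probability at least $1/2$ under some $P_j$. Below, $c>0$ denotes small universal constants.

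\medskip\noindent\emph{Confidence and contamination.} Compare $X=0$ with the symmetric law that equals $\pm\pi^{-1/4}e_1$ with total probability $\pi$ and is zero otherwise. Both are in the class, and their covariances differ by $\sqrt\pi$. On the all-zero sample, an estimator has error at least $\sqrt\pi/2$ for one of them.

For $\pi=\frac12\wedge\frac{\log(1/(4\alpha))}{2n}$, the second law produces that sample with probability $(1-\pi)^n\ge4\alpha$. For $\pi=\eta/2$, Markov's inequality shows that the adversary can produce it with probability at least $1/2$. This gives the terms $\sqrt{\log(2/\alpha)/n}$ and $\sqrt\eta$.

\medskip\noindent\emph{The logarithm.} Let $D:=\lfloor\sqrt{\rho\wedge n}\rfloor$. By the previous case, we may assume that $D$ is large. Put $\pi:=c\log(D)/n$. Let $P_0$ be the symmetric law that gives mass $\pi$ to each pair $\{\pm(2\pi)^{-1/4}e_j\}$, $j\le D$, and the remaining mass to zero. Let $P_j$ move a further mass $\pi$ from zero to the $j$-th pair.

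These laws have $\nu_4\le\sigma_4\le1$ and $\E\|X\|^4\le D\le\rho$. Moreover $\mathrm{KL}(P_j\,|\,P_0)\le\chi^2(P_j\,|\,P_0)\le2\pi$, and the covariances are at mutual distance $\sqrt{\pi/2}$. Fano's inequality gives the term $\sqrt{\log(\rho\wedge n)/n}$.

\medskip\noindent\emph{The matrix variance.} Let $D:=\lfloor\sigma^4\wedge n\rfloor\le\rho$, which we may again assume to be large. Choose at least $e^{cD}$ unit vectors $v\in\R^D$ whose pairwise inner products have modulus at most $1/2$. Let $P_v:=N(0,\frac14(\Id_D+\delta vv^\top))$, where $\delta\le1$ is a sufficiently small multiple of $\sqrt{D/n}$.

A centered Gaussian vector has $\E[\|X\|^2XX^\top]=\tr(\Sigma)\Sigma+2\Sigma^2$. Hence $\nu_4^4\le3/4$, $\sigma_4^4\le(D+2)/4\le\sigma^4$ and $\E\|X\|^4\le D\sigma^4\le\rho\sigma^4$. The divergence of $P_v$ from $N(0,\frac14\Id_D)$ is at most $\delta^2/4$, and the covariances are at mutual distance at least $\delta/8$. Fano's inequality gives the term $1\wedge(\sigma^2/\sqrt n)$.\qed

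\begin{remark}[The central limit benchmark is unattainable]
Let $Z$ be the centered Gaussian matrix with the same covariance as $XX^\top$. One might hope to improve Theorem \ref{thm:main} to an error $C\,\E\|Z\|/\sqrt n$ for every law, at fixed confidence. This is impossible.

Let $P_0$ give mass $1/n$ to each pair $\{\pm e_j\}$, $j\le n/2$, and the rest to zero. Let $P_j$ raise the mass of the $j$-th pair to $\lambda/n$, where $\lambda=c\log n/\log\log n$. Then $n\,\mathrm{KL}(P_j\,|\,P_0)\le\lambda\log\lambda$, so for large $n$ Fano's inequality forces an error of order $\lambda/n$. On the other hand, $Z$ is diagonal, with one entry of variance at most $\lambda/n$ and the others of variance at most $1/n$. Thus $\E\|Z\|/\sqrt n\le C\sqrt{\log n}/n=o(\lambda/n)$. Aden-Ali et al.\ \cite{Aden} found a related non-Gaussian obstruction for mean estimation in $\ell_p$ norms.
\end{remark}

\end{document}
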